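\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\amcat}{\operatorname{cat}_{\mathrm{Am}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\LX}{L^\infty(X,\Z)}
\newcommand{\ucov}[1]{\widetilde{#1}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\symmdiff}{\mathbin{\triangle}}
\newcommand{\ifsv}[1]{\bigl\bracevert\!#1\!\bigr\bracevert}
\newcommand{\ifsvp}[2]{\ifsv{#1}\!^{#2}}

\title[Amenable covers and random orders]
      {Amenable covers, random orders,\\
       and integral foliated simplicial volume}
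\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  L\"oh, Moraschini, and Sauer proved that an amenable open cover of
  multiplicity at most~$n$ forces the integral foliated simplicial
  volume of an oriented closed aspherical $n$-manifold to vanish, for
  every essentially free parameter space.

  We give a short proof that needs neither a Rokhlin lemma nor
  nerves. Each vertex of a fundamental cycle is moved to the least
  element of a F{\o}lner set, with respect to a randomly chosen order.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Integral foliated simplicial volume~\cite{gromov_metric,schmidt} arose
from Gromov's question whether a closed aspherical manifold of
simplicial volume zero must have Euler characteristic
zero~\cite[p.~232]{gromov_asym}. This invariant does bound the Euler
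characteristic, and so one would like the vanishing theorems for
simplicial volume to carry over to it. For Gromov's theorem on
amenable covers~\cite{vbc}, this was achieved by L\"oh, Moraschini,
and Sauer. As in their work, $\amcat M \leq n$ means that $M$ has an
amenable open cover of multiplicity at most~$n$.

\begin{thm}[{\cite[Theorem~1.1]{LMS}}]\label{thm:main}
  Suppose that the oriented closed connected aspherical manifold~$M$
  satisfies~$\amcat M \leq \dim M$. Then
  \[ \ifsvp M \alpha = 0
  \]
  holds for every essentially free standard
  $\pi_1(M)$-space~$\alpha$. Hence, $\ifsv M = 0$.
\end{thm}

The purpose of this article is to give an elementary proof. It does
not use a smooth structure, and it also yields the more general
version for homology classes of finite aspherical
CW-complexes~\cite[Theorem~6.1]{LMS} (Theorem~\ref{thm:maingen}).

\subsection{Comparison with earlier work}

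The case of amenable fundamental groups is due to Frigerio, L\"oh,
Pagliantini, and Sauer~\cite{FLPS}. Earlier, Sauer had derived the
vanishing of $L^2$-Betti numbers from amenable covers~\cite{sauer}.
The only previous proof of Theorem~\ref{thm:main} that we know of is
the original one~\cite{LMS}. We replace its three technical steps:
\begin{itemize}
\item The original proof invokes the Ornstein--Weiss Rokhlin lemma, in
  the form of an exact tiling theorem, and then estimates the overlaps
  of the towers. We use a single F{\o}lner set for each member of the
  cover and average over a finite symmetric group
  (Lemma~\ref{lem:shuffle}).
\item It builds an equivariant cover, a partition of unity, and a
  nerve map, and then passes from singular to simplicial chains. We
  use a Lebesgue number (Proposition~\ref{prop:folner}).
\item It removes degenerate simplices by an algebraic barycentric
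  subdivision, which relies on torsion-freeness and costs a
  factor~$(n+1)!$. We sort the vertices by the order that is already
  at hand (Proposition~\ref{prop:minmap}).
\end{itemize}
Apart from basic algebraic topology and measure theory, the only
inputs are F{\o}lner's characterisation of amenability and the
fundamental theorem of homological algebra.

Several ideas are borrowed. The overall scheme is that of L\"oh,
Moraschini, and Sauer: find an amenable edge in each simplex by the
pigeon-hole principle, collapse it for most parameters, and fill using
asphericity. It is modelled on Gromov's amenable reduction
lemma~\cite{gromov_cycles,alpertkatz}, of which Capovilla, Casali, and
Moraschini gave a recent treatment~\cite{CCM}. Comparing two finite
sets through their minima in a random order is Broder's
\emph{MinHash}~\cite{broder,BCFM}. Imitating independent labels in a
free action by labelling a fine partition at random is an idea of
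Ab\'ert and Weiss~\cite{abertweiss}. Random constructions also produce
partitions with small boundary from amenability in percolation
theory~\cite{BLPS} and in Borel combinatorics~\cite{elektimar}. Our
contribution is the use of these devices to construct parametrised
cycles. No result of the articles mentioned here is assumed.

\subsection{Examples and applications}

Theorem~\ref{thm:main} applies, for instance, to aspherical graph
$3$-manifolds and to aspherical manifolds with a fixed point free
smooth circle action. It has consequences for stable integral
simplicial volume, cost, and homology growth~\cite[Section~1]{LMS}, as
well as for measured embedding dimension and volume~\cite{LLMSU}. We
do not repeat these deductions.

\subsection*{Organisation of this article}

After fixing notation in Section~\ref{sec:prelim}, we explain the idea
in Section~\ref{sec:outline}. Section~\ref{sec:min} proves a general
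norm estimate, in which amenability plays no role. The cover enters in
Section~\ref{sec:cover}, and Section~\ref{sec:proof} puts the two
parts together.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

The material of this section is standard. The following notation is in
force from now on.

\begin{setup}\label{setup:main}
  Let $M$ be a closed manifold or a finite CW-complex that is
  connected and aspherical. Let $\pi \colon \ucov M \to M$ be its
  universal covering, with deck transformation group~$\Gamma$. Thus
  $M$ is compact and metrisable, $\ucov M$ is contractible, and
  $\Gamma$ is countable. We set~$C_* := C_*(\ucov M;\Z)$ and denote
  the vertices of a singular $k$-simplex~$\sigma$
  by~$\sigma_0, \dots, \sigma_k$.

  Let $\alpha \colon \Gamma \actson (X,\mu)$ be a standard
  $\Gamma$-space, i.e., a measure preserving action on a standard
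  Borel probability space.
\end{setup}

A \emph{lift} of a class~$h \in H_n(M;\Z)$ is a chain~$c \in C_n$
whose projection to~$M$ is a cycle representing~$h$. We write
$c = \sum_\sigma a_\sigma \cdot \sigma$, where $\sigma$ runs over the
finitely many simplices occurring in~$c$, and
$|c|_1 := \sum_\sigma |a_\sigma|$.

\subsection{Integral foliated simplicial volume}

We regard the elements of $\LX \otimes_\Z C_k$ as Borel
maps~$f \colon X \to C_k$ with finitely many values, up to equality
almost everywhere. The diagonal $\Gamma$-action then reads
$(\gamma f)(x) = \gamma \cdot f(\gamma^{-1} x)$, and its coinvariants
form the complex~$\LX \otimes_{\Z\Gamma} C_*$.

\begin{defi}[parametrised norm~\cite{gromov_metric,schmidt}]
  Every chain in~$\LX \otimes_{\Z\Gamma} C_n$ can be written as a
  finite sum~$\sum_\sigma f_\sigma \otimes \sigma$ over simplices in
  distinct $\Gamma$-orbits. Its norm
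  is~$\sum_\sigma \int_X |f_\sigma| \,d\mu$. If $c$ is a lift
  of~$h \in H_n(M;\Z)$, then $\ifsvp h \alpha$ is the infimum of the
  norms of the cycles homologous to~$1 \otimes c$.

  For an oriented closed manifold~$M$, one puts
  $\ifsvp M \alpha := \ifsvp{[M]}{\alpha}$. The infimum of these
  numbers over all~$\alpha$ is the \emph{integral foliated simplicial
  volume}~$\ifsv M$.
\end{defi}

By the triangle inequality and the invariance of~$\mu$, the image of
$f \colon X \to C_n$ in the coinvariants has norm at
most~$\int_X |f(x)|_1 \, d\mu(x)$.

\subsection{Amenable open covers}

A group~$\Lambda$ is \emph{amenable} if it satisfies F{\o}lner's
condition: for each finite~$K \subset \Lambda$ and
each~$\varepsilon > 0$, there is a non-empty finite~$F \subset \Lambda$
with $|F \symmdiff \lambda F| \leq \varepsilon \cdot |F|$ for
all~$\lambda \in K$. An open cover of~$M$ is \emph{amenable} if
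$\pi_1(U,q) \to \pi_1(M,q)$ has amenable image for all members~$U$ and
all~$q \in U$. It has \emph{multiplicity at most~$n$} if no point lies
in more than~$n$ members.

\subsection{Consequences of asphericity}

Asphericity is used only in the next two lemmas
(compare~\cite[Section~5.3]{LMS}).

\begin{lem}[filling]\label{lem:fill}
  There are singular $k$-simplices~$[g_0,\dots,g_k]$ in~$\ucov M$, for
  all $k \geq 0$ and $g_0, \dots, g_k \in \Gamma$, such that
  $\gamma \cdot [g_0,\dots,g_k] = [\gamma g_0, \dots, \gamma g_k]$ for
  all~$\gamma \in \Gamma$ and such that, if $k \geq 1$, the $j$-th
  face of~$[g_0,\dots,g_k]$
  is~$[g_0,\dots,\widehat{g_j},\dots,g_k]$.
\end{lem}
\begin{proof}
  It suffices to treat tuples with~$g_0 = 1$ and to translate. Let
  $[1]$ be any point. Inductively, the prescribed faces
  of~$[1,g_1,\dots,g_k]$ fit together to a
  map~$\partial \Delta^k \to \ucov M$. This map extends to~$\Delta^k$
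  because $\ucov M$ is contractible.
\end{proof}

\begin{lem}[families of chain maps]\label{lem:family}
  Let $(\Phi_x \colon C_* \to C_*)_{x \in X}$ be chain maps of abelian
  groups that send $0$-simplices to $0$-simplices. Suppose that, for
  each singular simplex~$\sigma$,
  \begin{enumerate}
  \item the map~$x \mapsto \Phi_x(\sigma)$ is Borel and has finitely
    many values;
  \item $\Phi_{\gamma x}(\gamma\sigma) = \gamma \cdot \Phi_x(\sigma)$
    for all~$\gamma \in \Gamma$ and~$x \in X$.
  \end{enumerate}
  Then $\ifsvp h \alpha \leq \int_X |\Phi_x(c)|_1 \,d\mu(x)$ for every
  lift~$c$ of a class~$h \in H_n(M;\Z)$.
\end{lem}
\begin{proof}
  The complex~$C_*$ is a free $\Z\Gamma$-resolution of~$\Z$. As the
  augmented complex is contractible over~$\Z$, the
  complex~$\LX \otimes_\Z C_*$ is a resolution of~$\LX$. By
  hypothesis, $\Phi(\sigma) := (x \mapsto \Phi_x(\sigma))$ defines a
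  $\Z\Gamma$-chain map $C_* \to \LX \otimes_\Z C_*$ over the
  inclusion~$\Z \hookrightarrow \LX$. So does
  $\sigma \mapsto 1 \otimes \sigma$. Two chain maps from a free
  resolution to a resolution that lie over the same homomorphism are
  chain homotopic~\cite[Lemma~I.7.4]{brown}. Hence, in the
  coinvariants, $\Phi(c)$ is a cycle homologous to~$1 \otimes c$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outline of the proof of Theorem~\ref{thm:main}}
\label{sec:outline}

For non-empty finite sets~$A,B \subset \Gamma$, we consider the
Jaccard distance
\[ d(A,B) := \frac{|A \symmdiff B|}{|A \cup B|}.
\]
It is the probability that $A$ and $B$ have different minima when
$A \cup B$ is ordered uniformly at random. We attach a finite
set~$T(p) \subset \Gamma$ to each point~$p \in \ucov M$ and argue as
follows:
\begin{itemize}
\item For a free action, an injection~$X \to \R$ gives a total order
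  on~$\Gamma$ for each~$x \in X$. We replace every vertex~$p$ of a
  simplex by the minimum of~$T(p)$, sort, and fill. The simplex
  disappears if two of the minima agree.
\item Shuffling a fine partition of~$X$ makes these orders almost
  uniformly random on a given finite set. A simplex then disappears
  for most~$x$, provided that two of its vertices carry $d$-close sets.
\item If the cover is amenable of multiplicity at most~$n$, then
  translates of F{\o}lner sets provide two such vertices in every
  simplex of a sufficiently fine $n$-cycle.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The minimum chain map}\label{sec:min}

We carry out the first two steps of the outline.

\begin{defi}[marking]
  A \emph{marking} assigns to every~$p \in \ucov M$ a non-empty finite
  set~$T(p) \subset \Gamma$ in such a way that
  $T(\gamma p) = \gamma \cdot T(p)$ for all~$\gamma \in \Gamma$. No
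  regularity in~$p$ is required.
\end{defi}

\begin{setup}\label{setup:min}
  In addition to Setup~\ref{setup:main}, assume that $\alpha$ is free.
  Let $T$ be a marking and let $c = \sum_\sigma a_\sigma \cdot \sigma$
  be a lift of a class~$h \in H_n(M;\Z)$.
\end{setup}

\subsection{The chain map associated with an order}

Let $u \colon X \to \R$ be a Borel injection. As the action is free,
\[ g <^u_x g' \quad :\Longleftrightarrow \quad
   u(g^{-1} x) < u(g'^{-1} x)
\]
defines a total order on~$\Gamma$ for each~$x \in X$. We write
$m^u_x(A)$ for the least element of a non-empty finite
set~$A \subset \Gamma$ in this order.

\begin{prop}\label{prop:minmap}
  In Setup~\ref{setup:min}, every Borel injection~$u \colon X \to \R$
  satisfies
  \[ \ifsvp h \alpha \leq \sum_\sigma |a_\sigma| \cdot \mu(E^u_\sigma),
  \]
  where $E^u_\sigma$ is the set of all~$x \in X$ for which
  $m^u_x(T(\sigma_0)), \dots, m^u_x(T(\sigma_n))$ are pairwise
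  distinct.
\end{prop}
\begin{proof}
  Let $O_*$ be the oriented chain complex of the full simplex with
  vertex set~$\Gamma$. That is, $O_k = \bigwedge^{k+1}_\Z \Z[\Gamma]$
  and
  \[ \partial (g_0 \wedge \dots \wedge g_k)
     = \sum_{j=0}^k (-1)^j \cdot
       g_0 \wedge \dots \wedge \widehat{g_j} \wedge \dots \wedge g_k
  \]
  for arbitrary~$g_0, \dots, g_k \in \Gamma$. For each~$x \in X$, the
  wedges with strictly $<^u_x$-increasing factors form a $\Z$-basis
  of~$O_k$. We can thus define
  \begin{align*}
    v_x \colon C_k \to O_k, &\quad
    \sigma \mapsto
    m^u_x(T(\sigma_0)) \wedge \dots \wedge m^u_x(T(\sigma_k)),
    \\
    s_x \colon O_k \to C_k, &\quad
    g_0 \wedge \dots \wedge g_k \mapsto [g_0, \dots, g_k]
    \quad\text{if $g_0 <^u_x \dots <^u_x g_k$},
  \end{align*}
  using the simplices of Lemma~\ref{lem:fill}. The boundary formula
  shows that $v_x$ is a chain map. So is~$s_x$, because deleting an
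  entry of an increasing tuple leaves an increasing tuple.

  The \emph{minimum chain maps}~$\Phi_x := s_x \circ v_x$ send
  $0$-simplices to $0$-simplices. We check the other two hypotheses of
  Lemma~\ref{lem:family}.

  \emph{Ad~1.} The chain~$\Phi_x(\sigma)$ depends only on the
  restriction of~$<^u_x$ to the finite set~$\bigcup_j T(\sigma_j)$.
  There are finitely many possible restrictions, and each one occurs
  on a Borel subset of~$X$.

  \emph{Ad~2.} By definition, $g <^u_x g'$ is equivalent
  to~$\gamma g <^u_{\gamma x} \gamma g'$. As the marking and the
  filling are equivariant, we obtain
  $v_{\gamma x} \circ \gamma = \gamma \circ v_x$ and
  $s_{\gamma x} \circ \gamma = \gamma \circ s_x$.

  Finally, let $\sigma$ be an $n$-simplex. If $x \in E^u_\sigma$, then
  $\Phi_x(\sigma)$ is a single simplex, up to sign. Otherwise,
  $v_x(\sigma)$ has a repeated factor and so~$\Phi_x(\sigma) = 0$.
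  Thus $\int_X |\Phi_x(\sigma)|_1 \,d\mu(x) = \mu(E^u_\sigma)$, and
  Lemma~\ref{lem:family} gives the claim.
\end{proof}

\subsection{Shuffled orders}

As $X$ is a standard Borel space, we can fix a Borel
injection~$b \colon X \to [0,1)$. For~$N \geq 1$, let $\Sym(N)$ be the
permutation group of~$\{0,\dots,N-1\}$. For~$\tau \in \Sym(N)$, we set
\[ u_\tau \colon X \to \R, \quad
   x \mapsto \tau\bigl(\lfloor N \cdot b(x) \rfloor\bigr) + b(x).
\]
This Borel map is injective because its fractional part is~$b$.

\begin{lem}\label{lem:shuffle}
  Let $\alpha$ be free and let $A, B \subset \Gamma$ be non-empty and
  finite. Then
  \[ \limsup_{N \to \infty} \frac1{N!} \sum_{\tau \in \Sym(N)}
     \mu\bigl(\{ x \in X \mid m^{u_\tau}_x(A) \neq m^{u_\tau}_x(B) \}\bigr)
     \leq d(A,B).
  \]
\end{lem}
\begin{proof}
  Let $X_N$ be the set of all~$x \in X$ for which the integers
  $k_g := \lfloor N \cdot b(g^{-1} x) \rfloor$ with~$g \in A \cup B$
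  are pairwise distinct. Since $\alpha$ is free and $b$ is injective,
  each~$x$ lies in~$X_N$ for all large~$N$. Hence,
  $\mu(X \setminus X_N) \to 0$.

  Fix~$x \in X_N$ and choose $\tau \in \Sym(N)$ uniformly at random.
  The least element of~$A \cup B$ with respect to~$<^{u_\tau}_x$ is
  the element~$g$ that minimises~$\tau(k_g)$. By symmetry, it is
  uniformly distributed on~$A \cup B$. If it lies in~$A \cap B$, then
  it is the least element of both~$A$ and~$B$. So
  $m^{u_\tau}_x(A) \neq m^{u_\tau}_x(B)$ has probability at
  most~$d(A,B)$. Integrating over~$x$, we see that the $N$-th average
  in the statement is at most~$d(A,B) + \mu(X \setminus X_N)$.
\end{proof}

\subsection{The norm estimate}

Averaging eliminates both the order and the action from the upper
bound.

\begin{thm}\label{thm:estimate}
  In Setup~\ref{setup:min}, if $n \geq 1$, then
  \[ \ifsvp h \alpha
     \leq \sum_\sigma |a_\sigma| \cdot
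     \min_{k \neq l} d\bigl(T(\sigma_k), T(\sigma_l)\bigr).
  \]
\end{thm}
\begin{proof}
  For each~$\sigma$, choose indices~$k \neq l$ that attain the minimum
  and put $A_\sigma := T(\sigma_k)$ and $B_\sigma := T(\sigma_l)$. For
  all~$N$ and all~$\tau \in \Sym(N)$, Proposition~\ref{prop:minmap}
  gives
  \[ \ifsvp h \alpha
     \leq \sum_\sigma |a_\sigma| \cdot
     \mu\bigl(\{ x \in X \mid
        m^{u_\tau}_x(A_\sigma) \neq m^{u_\tau}_x(B_\sigma) \}\bigr).
  \]
  We average over~$\tau$, let $N \to \infty$, and apply
  Lemma~\ref{lem:shuffle} to each of the finitely many summands.
\end{proof}

\begin{example}[the circle]
  Let $M = \R/\Z$, let $c$ be the segment from $0$ to~$1$, and let
  $T(p) := \lfloor p \rfloor + \{1, \dots, L\}$.
  Theorem~\ref{thm:estimate} shows that $\ifsvp M \alpha \leq 2/(L+1)$
  for all free~$\alpha$ and all~$L \geq 1$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
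\section{Markings subordinate to open covers}\label{sec:cover}

It remains to find markings that make the bound of
Theorem~\ref{thm:estimate} small.

\begin{prop}\label{prop:folner}
  In Setup~\ref{setup:main}, suppose that $\amcat M \leq n$. Then
  every class $h \in H_n(M;\Z)$ has a lift~$c$ with the following
  property: for each~$\varepsilon > 0$, there is a marking~$T$ such
  that all simplices~$\sigma$ of~$c$ satisfy
  \[ \min_{k \neq l} d\bigl(T(\sigma_k), T(\sigma_l)\bigr)
     \leq \varepsilon.
  \]
\end{prop}
\begin{proof}
  Let $(U_i)_{i \in I}$ be an amenable open cover of multiplicity at
  most~$n$. Passing to path-components, we may assume that each~$U_i$
  is path-connected. Choose a path-component~$V_i$
  of~$\pi^{-1}(U_i)$. By covering theory, $\pi(V_i) = U_i$, and the
  stabiliser~$\Gamma_i \leq \Gamma$ of~$V_i$ is isomorphic to the
  image of~$\pi_1(U_i)$ in~$\pi_1(M)$. So $\Gamma_i$ is amenable.

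  Fix a metric on~$M$ and a Lebesgue number~$r > 0$ of the cover. For
  each~$q \in M$, choose an index~$i(q)$ such that $U_{i(q)}$ contains
  the open $r$-ball around~$q$, and choose a
  point~$\ucov q \in V_{i(q)}$ over~$q$. Every point of~$\ucov M$ is
  of the form~$\gamma \ucov q$ for unique $\gamma \in \Gamma$
  and~$q \in M$.

  \emph{The lift.} By iterated barycentric subdivision, $h$ is
  represented by a cycle whose simplices have diameter less than~$r$.
  Lifting these simplices to~$\ucov M$ gives~$c$.

  Let $\sigma$ be a simplex of~$c$, with
  vertices~$\sigma_j = \gamma_j \ucov q_j$. The image
  of~$\pi \circ \sigma$ lies in each of the
  sets~$U_{i(q_0)}, \dots, U_{i(q_n)}$. As the multiplicity is at
  most~$n$, we can choose $k \neq l$ with~$i(q_k) = i(q_l) =: i$. The
  image of~$\sigma$ lies in a single path-component
  of~$\pi^{-1}(U_i)$. This component contains $\sigma_k$
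  and~$\sigma_l$, so it equals both $\gamma_k V_i$ and~$\gamma_l V_i$.
  Therefore,
  \[ \lambda_\sigma := \gamma_k^{-1} \gamma_l \in \Gamma_i.
  \]

  \emph{The marking.} Let $\varepsilon > 0$. For each~$i \in I$,
  F{\o}lner's condition provides a non-empty finite
  set~$F_i \subset \Gamma_i$ such that
  $|F_i \symmdiff \lambda_\sigma F_i| \leq \varepsilon \cdot |F_i|$
  for each of the finitely many~$\lambda_\sigma$ that lie
  in~$\Gamma_i$. We define a marking by
  \[ T(\gamma \ucov q) := \gamma \cdot F_{i(q)}.
  \]
  With $\sigma$, $k$, $l$, and~$i$ as above, we obtain
  \[ d\bigl(T(\sigma_k), T(\sigma_l)\bigr)
     = d(\gamma_k F_i, \gamma_l F_i)
     = d(F_i, \lambda_\sigma F_i)
     \leq \varepsilon.
     \qedhere
  \]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Nothing so far was specific to fundamental classes, and we obtain the
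theorem in its general form.

\begin{thm}\label{thm:maingen}
  Let $M$ be a closed manifold or a finite CW-complex that is
  connected and aspherical, and let $n \in \N$
  with~$\amcat M \leq n$. Then
  \[ \ifsvp h \alpha = 0
  \]
  for all~$h \in H_n(M;\Z)$ and all essentially free standard
  $\pi_1(M)$-spaces~$\alpha$.
\end{thm}
\begin{proof}
  As $M$ is non-empty, we have~$n \geq 1$. The points with trivial
  stabiliser form an invariant conull Borel set, so we may assume that
  $\alpha$ is free. Let $c$ be the lift of~$h$ from
  Proposition~\ref{prop:folner}. Applying Theorem~\ref{thm:estimate}
  to the markings given by that proposition, we get
  \[ \ifsvp h \alpha \leq \varepsilon \cdot |c|_1
  \]
  for every~$\varepsilon > 0$. Since $c$ does not depend
  on~$\varepsilon$, the left hand side is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Taking $n = \dim M$ and $h = [M]$ in Theorem~\ref{thm:maingen}
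  gives~$\ifsvp M \alpha = 0$. There is at least one essentially free
  standard $\pi_1(M)$-space, namely the Bernoulli shift
  on~$[0,1]^{\pi_1(M)}$. Hence, $\ifsv M = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
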